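\documentclass[onecolumn,nofootinbib,aps,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Spikes, disks, and clouds in order: optimal, profile-independent identification of black hole environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long inspirals observed from space may reveal whether a black hole is surrounded by a dark matter spike, an accretion disk or a boson cloud. The evidence for this comes from numerical analyses of selected systems. In this paper, we treat the problem analytically for quasi-circular inspirals, with free post-Newtonian coefficients in the vacuum phase. We construct an index that is independent of these coefficients and orders the three environments. It is at most $7/2$ for spikes, at any strength of halo feedback, lies between $4$ and $8$ for standard thin disks, and tends to $33/4$ for ionization deep inside a cloud. We then compare a signal with every environment whose index lies on the other side of a given value, whatever its radial profile. We prove that, at high signal-to-noise ratio, the best of these rivals is a single power law, that no secondary likelihood maximum improves on it, and that two matched filters attain the smallest possible probability of misidentification. This gives an explicit, necessary and sufficient criterion for identifying an environment.
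\end{abstract}

\maketitle

\section{Introduction}

Space-based detectors such as LISA will follow intermediate and extreme mass ratio inspirals for some $10^5$ cycles. Over so many cycles, even a weak drag from matter around the primary black hole shifts the gravitational wave (GW) phase measurably. To learn about dark matter from such a shift, one must also establish what kind of matter caused it.

Cole et al.~\cite{Cole} addressed this question for dark matter spikes, accretion disks and gravitational atoms. They found large Bayes factors for the correct model, using one benchmark per environment, fixed profile shapes, noise-free data and a Newtonian vacuum phase. They left open the degeneracies with post-Newtonian (PN) terms and spin. Other studies use relativistic waveforms and more detailed torques~\cite{Speri,Fantoccoli,Yuan}, test the vacuum hypothesis without a model of the environment~\cite{Vacuum}, or reconstruct the dephasing with splines before comparing it with models~\cite{Santos}. These too are numerical studies of chosen signals. On the analytic side, braking and dephasing indices and related diagnostics have been proposed as labels of an environment~\cite{Becker,Ding}. Bayes factors have also been related to the residual left by a fit with finitely many parameters, in the linear-signal approximation~\cite{Vallisneri,Seymour}. To our knowledge, none of these works bounds how well a rival of unknown profile, or one far from the true parameters, can imitate a signal.

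In this paper, we obtain such a bound and show that it is sharp. We first prove that the three environments are ordered by an index that the vacuum parameters cannot alter (Proposition~\ref{prop:index}). We then show that they are identifiable throughout their parameter ranges, at any PN order of the vacuum phase (Theorem~\ref{thm:id}). Our main result, Theorem~\ref{thm:main}, gives the residual signal-to-noise ratio (SNR) and the optimal error probability against an infinite-dimensional class of rivals, in the limit of high SNR. The longer proofs are in the appendices.

\section{Modelling the environments}\label{sec:models}

We set $G=c=\hbar=1$ and consider a quasi-circular binary with $q=m_2/m_1\ll1$, observed in a band $I=[f_0,f_1]$. The variable $x=(f_0/f)^{2/3}$ is the Keplerian separation $r$ in units of its initial value. We describe an environment by the function $\eps(x)$ in
\begin{equation}\label{eq:eps}
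\frac{1}{\dot f}=\frac{1}{\dot f_{\rm vac}}-\frac{\eps}{\dot f_{\rm N}},
\end{equation}
where $\dot f_{\rm vac}$ is the vacuum chirp rate and $\dot f_{\rm N}$ its Newtonian limit. To first order in the environment and at leading PN order, $\eps=\dot E_{\rm env}/\dot E_{\rm GW}$. The three models below are taken at this order.

\paragraph{Cold collisionless dark matter.}
The initial density is proportional to $r^{-\gamma}$, with $2\le\gamma\le5/2$. As in Ref.~\cite{Cole}, halo feedback is included through the phase model of Coogan et al.~\cite{Coogan}. Written in elementary functions, it reduces the vacuum number of cycles to merger, $N_{\rm V}\propto x^{5/2}$, by
\begin{equation}
\delta N\propto N_{\rm V}\,x^{a}\left[1-\frac{\ln(1+z)}{z}\right],\qquad a=3-\gamma,\qquad z=\left(\frac{f_b}{f}\right)^{5/3},
\end{equation}
where $f_b$ is the break frequency. Since $\eps=\dd\,\delta N/\dd N_{\rm V}$, we have
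\begin{equation}\label{eq:dress}
\eps\propto x^{a+5/2}\left[\frac{1}{1+z}+\frac{2a}{5}\int_0^1\frac{t\,\dd t}{1+tz}\right].
\end{equation}
We allow any $f_b\ge0$. A static spike has $f_b=0$.

\paragraph{Gravitational atom.}
The cloud has constant mass $M_{\rm c}$, occupies the hydrogenic state $|211\rangle$, and is ionized by a co-rotating equatorial companion~\cite{Baumann,TSB}. Let $\alpha$ be the gravitational fine structure constant and $R=\alpha^2r/m_1$ the separation in Bohr radii. The ionization power is usually tabulated numerically. In Appendix~\ref{app:cloud} we show that, for $R<4$,
\begin{equation}\label{eq:cloud}
\eps=\frac{M_{\rm c}}{m_1}\,\frac{R^{33/4}}{896\,\alpha^5}\,H(R^{1/4}),\qquad
H(y)=1+c_2y^2-\frac{9\pi}{16}y^3+O(y^4),
\end{equation}
where $H$ is analytic on $[0,\sqrt2)$ and the constant $c_2$ will not be needed. The ionization thresholds lie at $R\ge4$, so we make no use of their sharp features, which are now expected to be smoothed out~\cite{Smooth}. We omit bound-state resonances, horizon absorption and accretion onto the companion. At fixed $R$, the last of these is smaller than ionization by a factor of order $\alpha^3$.

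\paragraph{Accretion disk.}
Type-I torques give $\eps\propto\Sigma M^2r^{9/2}$, where $\Sigma$ is the surface density and $M$ the Mach number. We take
\begin{equation}\label{eq:disk}
\eps=\eps_0x^{n},\qquad \eps_0>0,\qquad 4\le n\le8 .
\end{equation}
This range contains the disk of Ref.~\cite{Cole} ($n=4$) and the standard $\beta$ and $\alpha$ disks ($n=5.9$ and $n=8$)~\cite{Speri}.

\section{Dephasing and the index of an environment}\label{sec:index}

We use the angle-averaged dominant harmonic in the stationary phase approximation,
\begin{equation}
\tilde h(f)=h_0(f)\,e^{i[\Psi_{\rm ref}(f)-\psi(f)]}.
\end{equation}
Here $\Psi_{\rm ref}$ is a fixed vacuum phase, common to all waveforms being compared. The function $\psi$ contains both the environment and any change in the vacuum parameters. Let $u=\ln x$ and $D=\dd/\dd u$, so that $D(D+3/2)=(9/4)f^2\,\dd^2/\dd f^2$. The second frequency derivative of the phase is $2\pi/\dot f$. By Eq.~\eqref{eq:eps}, the environmental part of $\psi$ therefore obeys
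\begin{equation}\label{eq:psi}
D(D+\tfrac32)\,\psi_{\rm env}=10\,\Psi_0\,x^{5/2}\eps,\qquad \Psi_0=\tfrac{3}{128}(\pi\mathcal M_cf_0)^{-5/3},
\end{equation}
where $\mathcal M_c$ is the chirp mass.

The vacuum part of $\psi$ is an arbitrary element of
\begin{equation}
V_0=\ker\cL_0,\qquad \cL_0=D(D+\tfrac32)\,Q(D-\tfrac52),\qquad Q(n)=\prod_j\left(n+\tfrac12k_j\right).
\end{equation}
The first two factors of $\cL_0$ free the phase and time of coalescence. Each integer $k_j\ge0$ frees the coefficient of PN order $k_j/2$, and repeated roots of $\cL_0$ supply logarithms. With enough factors, $V_0$ contains every TaylorF2 phase of any given order. Our \emph{baseline} is
\begin{equation}\label{eq:base}
Q(n)=n(n+1)(n+\tfrac32),\qquad V_0=\mathrm{span}\{1,\;x^{-3/2},\;x^{5/2},\;x^{3/2},\;x\}.
\end{equation}
It frees the three terms in which the chirp mass, the mass ratio and the spin first appear. The vacuum phase of Ref.~\cite{Cole} corresponds to $Q(n)=n$.

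Equation~\eqref{eq:psi} gives $\cL_0\psi=10\Psi_0x^{5/2}Q(D)\eps$, whatever the vacuum part. Where this is positive, we define the \emph{index}
\begin{equation}
\mathsf n(x)=D\ln\left[Q(D)\eps\right]=D\ln(\cL_0\psi)-\tfrac52 .
\end{equation}
A power law $\eps\propto x^n$ with $n>0$ has $\mathsf n=n$. The idea is close to the dephasing index of Becker and Sagunski~\cite{Becker}, but $\mathsf n$ does not require the vacuum coefficients to be known.

\begin{proposition}\label{prop:index}
In each of the following cases $Q(D)\eps>0$, and the index is as stated.
\begin{enumerate}
\item[(i)] A spike has $\mathsf n\le11/2-\gamma\le7/2$. For the baseline this holds at all frequencies and for all $f_b$. For any other $Q$ it holds for sufficiently small $z$.
\item[(ii)] A disk has $4\le\mathsf n\le8$, for every $Q$.
\item[(iii)] A cloud at sufficiently small $R$ has $\mathsf n=33/4+O(R^{1/2})$, for every $Q$.
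\end{enumerate}
\end{proposition}
Part (i) is proved in Appendix~\ref{app:spike}. It says that feedback moves the index of a spike away from the disk range. Part (ii) is immediate, and (iii) follows by differentiating the convergent series in Eq.~\eqref{eq:cloud}.

We can now drop the specific profiles. For a dividing value $\nu>0$, define
\begin{equation}
\cL=(D-\nu-\tfrac52)\,\cL_0=\prod_{j=1}^K(D-\lambda_j),\qquad
\cC_\pm(\nu)=\{\varphi\in C^K(I):\ \pm\cL\varphi\ge0\}.
\end{equation}
Every environment with $\mathsf n\ge\nu$ across the band lies in $\cC_+$, and every one with $\mathsf n\le\nu$ lies in $\cC_-$. Both classes are infinite-dimensional and closed under positive combinations. Their intersection $V=\ker\cL$ consists of the vacuum terms and the single power law $\eps\propto x^\nu$. For the baseline, $K=6$.

For example, the baseline class $\cC_-(7/2)$ contains all superpositions of spikes with different slopes and break frequencies. It also contains the leading effects of dipole radiation ($\mathsf n=1$) and of a small eccentricity $e_0$, for which $\eps=(157/24)e_0^2x^{19/6}$~\cite{Krolak}. A bound against this class covers any mixture of these effects.

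\section{Inference to identify the environment}

\subsection{Benchmark system}

For illustration we use the binary of Ref.~\cite{Cole}, with $m_1=10^5\,M_\odot$ and $m_2=10\,M_\odot$, observed for its last year with an SNR of $15$. The band runs from $5.5$ to $44$~mHz, the initial separation is $24\,m_1$, and $\Psi_0=6.6\times10^5$. Every $\alpha\le0.4$, the upper end of the prior in that work, gives $R<4$ across this band.

The benchmark disk has $\Sigma=\Sigma_0(r/6m_1)^{-1/2}$ and $\Sigma_0M^2=1.5\times10^{10}\,\mathrm{kg/m^2}$. With the energy loss adopted in Ref.~\cite{Cole}, $\eps=(5/128)\,\Sigma M^2m_1(r/m_1)^{9/2}$, so that $\eps_0=5.2\times10^{-5}$.

\subsection{Uniqueness of the model and its parameters}

We first rule out exact degeneracies.

\begin{theorem}\label{thm:id}
Let $Q$ be arbitrary. Consider two binaries, each in vacuum or in one of the environments of Sec.~\ref{sec:models}, whose phases agree on some frequency interval. Then their environments are of the same type and have the same function $\Psi_0\eps$. In particular, two spikes have the same $\gamma$ and $f_b$, two disks have the same $n$, and two clouds have the same $R(f_0)$.
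\end{theorem}

\noindent\emph{Proof.} Let $F$ be the difference of the two functions $\Psi_0\eps$. Applying $\cL_0$ to the phases gives $Q(D)F=0$ on the interval, and by analyticity at all smaller $x>0$. Hence $F$ is a finite combination of terms $x^{-k/2}\ln^jx$ with $k,j\ge0$. All the models have $\eps\to0$ as $x\to0$, which forces $F=0$.

The leading exponent of $\eps$ at small $x$ lies in $[3,7/2]$ for a spike, lies in $[4,8]$ for a disk, and equals $33/4$ for a cloud. It fixes the type, together with $\gamma$ or $n$. The term of relative order $z$ in Eq.~\eqref{eq:dress} then fixes $f_b$, and the $y^3$ term in Eq.~\eqref{eq:cloud} fixes $R(f_0)$. \hfill$\square$

\subsection{Distinguishing between classes of environments}

We next ask how strong the signal must be. Let $\langle\cdot|\cdot\rangle$ be the usual inner product on $I$ for the noise spectrum $S_n$, and let $\rho=\|h\|$ be the SNR. The weight
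\begin{equation}
w(f)=\frac{4h_0(f)^2}{\rho^2S_n(f)},\qquad \int_Iw\,\dd f=1,
\end{equation}
may be any continuous positive function, and is held fixed as $\rho$ varies. Let $\Pi$ be the orthogonal projection onto $V$ in $L^2(w\,\dd f)$, and define
\begin{equation}\label{eq:sigma}
\sigma^2=\int_Iw\,(\psi-\Pi\psi)^2\,\dd f=\frac{\det\mathrm{Gram}(v_1,\dots,v_K,\psi)}{\det\mathrm{Gram}(v_1,\dots,v_K)},
\end{equation}
where the $v_j$ form a basis of $V$. Thus $\sigma$ is the residual of a single linear least-squares fit.

A rival with dephasing $\varphi$ and relative amplitude $\beta(f)\ge0$ has the waveform
\begin{equation}
\tilde h'=\beta\,e^{i\Delta}\,\tilde h,\qquad \Delta=\psi-\varphi .
\end{equation}
We do not assume that $\Delta$ is small. The \emph{residual SNR} is $d=\inf\|h-h'\|$, taken over all allowed $\varphi$ and all $\beta$.

\begin{theorem}\label{thm:main}
Let $\psi=A\psi_1$, where $A>0$ and $\psi_1\notin V$ belongs to one of the classes $\cC_\pm(\nu)$. Let the rivals $\varphi$ range over the whole of the other class. Fix $0<\eta<1$.
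\begin{enumerate}
\item[(a)] The minimum of $\int_Iw\Delta^2\,\dd f$ is $\sigma^2$. It is attained by the power-law rival $\varphi=\Pi\psi$, whose drag is non-negative if $\cL_0\psi\ge0$.
\item[(b)] There is a $\sigma_*>0$, independent of $A$ and $\rho$, such that
\begin{equation}\label{eq:main}
\min\{(1-\eta)\sigma,\ \sigma_*\}\ \le\ d/\rho\ \le\ \sigma .
\end{equation}
\item[(c)] In Gaussian noise, consider testing $h$ against all rivals with constant $\beta\le1$. Let $p_{\rm err}$ be the smallest achievable worst-case probability of a wrong decision, and let $\Phi$ be the standard normal distribution function. There is a $\rho_*$, independent of $A$, such that for $\rho\ge\rho_*$
\begin{equation}\label{eq:error}
\Phi(-\rho\sigma/2)\ \le\ p_{\rm err}\ \le\ \Phi(-\rho\sigma/2)+\eta .
\end{equation}
The first inequality holds for every $\rho$. The second is achieved with two matched filters.
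\end{enumerate}
\end{theorem}

Part (a) applies a classical inequality for generalized convex functions~\cite{Karlin} (Appendix~\ref{app:closest}). The difficulty in (b) and (c) is that a detector sees $\Delta$ only modulo $2\pi$. A flexible rival might slip by whole cycles and then fit each part of the band separately. We exclude this in Appendix~\ref{app:unwrap} and complete the proof in Appendix~\ref{app:noise}.

Suppose that identification requires a residual SNR of $d_0$. Once $\rho\ge d_0/\sigma_*$, the condition
\begin{equation}
\rho\,\sigma\ge d_0
\end{equation}
is necessary, and it is sufficient up to the factor $1-\eta$. Excluding a whole class of profiles is then no harder than excluding the power law on its boundary. By Proposition~\ref{prop:index}, one takes $\nu=4$ to separate a spike from all disks and small-$R$ clouds, and $\nu=7/2$ for the converse. Any $\nu$ between $8$ and $33/4$ separates clouds at sufficiently small $R$ from both other types.

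The theorem also bounds Bayes factors. For noise-free data, normalize the likelihood to $\exp(-\|h-h'\|^2/2)$. The evidence for the rivals is at most $e^{-d^2/2}$, whatever their prior. If the correct model gives prior mass $\pi_1$ to waveforms within unit distance of $h$, then
\begin{equation}
\ln\mathcal B\ge\tfrac12(d^2-1)+\ln\pi_1 .
\end{equation}

The result is stable under modelling errors. Suppose that the true $\cL\psi$ has the sign of the modelled one and is everywhere at least a fraction $\theta$ of it. Then Eq.~\eqref{eq:dual} shows that the true $\sigma$ is at least $\theta$ times the modelled value.

Finally, no condition on the index is needed if the rivals are restricted to $V$. In that case Eq.~\eqref{eq:main} holds for \emph{every} $\psi_1\in C^K(I)$ outside $V$ (Appendix~\ref{app:noise}). By the proof of Theorem~\ref{thm:id}, this includes a cloud anywhere in $R<4$, compared with disks or static spikes of a given slope.

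\subsection{Closed form and the cost of the vacuum parameters}

Take $\eps=\eps_0x^n$, $h_0\propto f^{-7/6}$ and $S_n\propto f^s$, and let $f_1\to\infty$. The weight becomes $p\,x^{p-1}\dd x$ on $(0,1]$, with $p=2+3s/2$. The inner product of $x^\lambda$ and $x^{\lambda'}$ is $p/(\lambda+\lambda'+p)$. Both determinants in Eq.~\eqref{eq:sigma} are then of Cauchy type, as in the proof of M\"untz's theorem~\cite{Borwein}. For the baseline and $p>3$,
\begin{equation}\label{eq:closed}
\sigma=\frac{10\,\Psi_0\eps_0}{\lambda(\lambda+3/2)}\sqrt{\frac{p}{2\lambda+p}}\;\prod_{j}\frac{|\lambda-\lambda_j|}{\lambda+\lambda_j+p},
\end{equation}
where $\lambda=n+5/2$ and $\lambda_j=0,\,-3/2,\,5/2,\,3/2,\,1,\,\nu+5/2$. Each free parameter contributes one factor smaller than unity. Dropping the last factor gives the residual with respect to vacuum. At fixed masses, $\sigma$ grows with the time $T$ before merger as $T^{(2n+5)/8}$.

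A realistic noise curve requires Eq.~\eqref{eq:sigma}, but Eq.~\eqref{eq:closed} still gives upper bounds. On the benchmark band, the LISA weight~\cite{Robson} is less than twice the weight with $p=7/2$. (Their ratio peaks at about $1.7$, near $25$~mHz.) Hence $d\le\sqrt2\,\rho\sigma$, with $\sigma$ evaluated at $p=7/2$.

For the benchmark disk, Eq.~\eqref{eq:closed} gives $\sigma=0.59$ against Newtonian vacuum templates. The 1PN and 1.5PN coefficients multiply this by $10/23$ and $1/2$. A static spike with $\gamma=7/3$, for which $\nu=19/6$, contributes a further factor $5/94$. At $\rho=15$ we obtain
\begin{equation}
d<2.8\quad\text{against vacuum},\qquad d<0.15\quad\text{against the spike}.
\end{equation}
The likelihood ratio against the best vacuum template is therefore at most about $50$, whereas the Newtonian analysis gave a Bayes factor of $10^6$~\cite{Cole}. Any test between this disk and the spike has a worst-case error probability above $47\%$. The identification of the benchmark disk thus fails once these two PN coefficients are free.

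\section{Conclusions}

Spikes, disks and the inner regions of clouds occupy disjoint ranges of an index that the vacuum coefficients cannot change. This ordering is enough to identify the environment without knowing the radial profiles of its rivals. At high SNR, the distance to an entire rival class and the optimal error probability both follow from one linear fit, Eq.~\eqref{eq:sigma}, and secondary likelihood maxima do not affect them.

The thresholds $\sigma_*$ and $\rho_*$ have not been evaluated, so we do not certify the sufficient condition at $\rho=15$. The necessary condition, and with it the benchmark result, holds at every SNR. The test assesses a given candidate signal and does not account for the search that finds it. Effects within one class need not be separable: at leading order, a small eccentricity and a static spike with $\gamma=7/3$ produce the same dephasing.

Proposition~\ref{prop:index} relies on Newtonian drag laws and a fitted feedback model, and it orders clouds only at small $R$. Relativistic disk torques can change sign near the innermost stable orbit~\cite{Fantoccoli}, so the band may have to be restricted for them. Theorem~\ref{thm:main} is independent of these choices. To apply it to an improved model, one only has to check the sign of $\cL\psi$.

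\appendix

\section{The index of dark matter spikes}\label{app:spike}

The static case is a power law. For $f_b>0$, Eq.~\eqref{eq:dress} is a positive superposition of functions $F=x^az/(1+z)$ with different break frequencies. It suffices to show that $Q(D)F>0$ and $(D-a-\frac52)Q(D)F<0$ for $a\ge1/2$ and $z>0$.

For the baseline, $Dz=5z/2$ gives
\begin{equation}
Q(D)F=\frac{x^az\,U(z)}{(1+z)^4},\qquad
(D-a-\tfrac52)\,Q(D)F=-\frac52\,\frac{x^az^2\,W(z)}{(1+z)^5},
\end{equation}
where $U=\sum U_jz^j$ is a cubic and $W=4U-(1+z)U'$. Expanding $F$ at small and large $z$ determines the coefficients:
\begin{align}
U_0&=Q(a+\tfrac52)=a^3+10a^2+\tfrac{131}{4}a+35,\nonumber\\
U_1&=4Q(a+\tfrac52)-Q(a+5)=3a^3+\tfrac{45}{2}a^2+\tfrac{59}{2}a-55,\nonumber\\
U_2&=4Q(a)-Q(a-\tfrac52)=3a^3+15a^2-\tfrac74a+\tfrac{15}{4},\nonumber\\
U_3&=W_3=Q(a)=a^3+\tfrac52a^2+\tfrac32a,\nonumber\\
W_0&=4U_0-U_1=a^3+\tfrac{35}{2}a^2+\tfrac{203}{2}a+195,\nonumber\\
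W_1&=3U_1-2U_2=3a^3+\tfrac{75}{2}a^2+92a-\tfrac{345}{2},\nonumber\\
W_2&=2U_2-3U_3=3a^3+\tfrac{45}{2}a^2-8a+\tfrac{15}{2}.
\end{align}
All of them increase with $a$ for $a\ge1/2$. Evaluating at $a=1/2$ and using $z^3\ge6z^2-9z$ in the second line, we find
\begin{align}
4U&\ge216-137z+28z^2,\nonumber\\
4W&\ge1001-467z+38z^2+6z^3\ge1001-521z+74z^2 .
\end{align}
Both quadratics are positive, since $137^2<4\cdot216\cdot28$ and $521^2<4\cdot1001\cdot74$.

For general $Q$, the expansion $F=x^a(z-z^2+\dots)$ gives
\begin{equation}
Q(D)F=x^az\,[Q(a+\tfrac52)+O(z)],\qquad
(D-a-\tfrac52)Q(D)F=-\tfrac52x^az^2\,[Q(a+5)+O(z)].
\end{equation}
These have the required signs at small $z$.

\section{Ionization of gravitational atoms}\label{app:cloud}

Small-separation scalings of ionization rates have been estimated for clouds around comparable-mass binaries~\cite{Guo}. Here we need a convergent expansion, so that we may differentiate it.

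We use atomic units. The bound state has energy $-1/8$ and radial function $re^{-r/2}/\sqrt{24}$, and the orbital frequency is $\Omega=R^{-3/2}$. Harmonic $g\ge1$ ejects bosons with $k^2=2g\Omega-1/4$, so all channels are open for $R<4$. The perturbation is $-q\sum_LG_L(r)P_L$, where $P_L$ is the Legendre polynomial in the cosine of the angle to the companion and~\cite{TSB}
\begin{equation}
G_L=\frac{r_<^L}{r_>^{L+1}}\quad(L\ne1),\qquad G_1=\left(\frac{R}{r^2}-\frac{r}{R^2}\right)\Theta(r-R).
\end{equation}
The energy-normalized continuum states have radial functions $\sqrt{2/\pi k}\,F_\ell(kr)/r$, where $F_\ell$ is the regular Coulomb function with parameter $-\kappa=-1/k$. The golden rule gives
\begin{equation}\label{eq:golden}
\dot E_{\rm ion}=\alpha^5q^2\frac{M_{\rm c}}{m_1}\sum_{g\ge1}\sum_{\ell>g}\frac{g\Omega}{6k}
\left[\sum_{L}c_{g\ell L}\int_0^\infty G_L\,r^2e^{-r/2}F_\ell(kr)\,\dd r\right]^2 .
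\end{equation}
The angular factors $c_{g\ell L}=\langle\ell,g+1|P_L|1,1\rangle$ can be taken real and satisfy $|c_{g\ell L}|\le1$. They vanish unless $L=\ell\pm1$ and $L-g$ is even and non-negative.

We write $G_L$ as its exterior expression, continued to all $r$, plus $(r^L/R^{L+1}-R^L/r^{L+1})\Theta(R-r)$. For $L=1$, which requires $g=1$, the continued term does not contribute. Indeed, the hydrogenic Hamiltonian obeys $[\hat H,[\hat H,\mathbf r]]=\mathbf r/r^3$, and the squared transition energy is $R^{-3}$.

Set $y=R^{1/4}$ and $b_g=(2g-y^6/4)^{1/2}$, so that $\kappa=y^3/b_g$ and $\zeta\equiv kR=yb_g$. The double sum in Eq.~\eqref{eq:golden} becomes
\begin{equation}\label{eq:series}
R^{13/4}\sum_{g\ge1}\sum_{\ell>g}\frac{g}{6b_g}\left[\sum_Lc_{g\ell L}\left((1-\delta_{L1})\,\zeta^{L-2}J_{\ell L}+Y_{\ell L}\right)\right]^2,
\end{equation}
where
\begin{equation}
J_{\ell L}=\int_0^\infty s^{1-L}e^{-\kappa s/2}F_\ell(s)\,\dd s,\qquad
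Y_{\ell L}=\int_0^1(\tau^{L+2}-\tau^{1-L})\,e^{-R\tau/2}F_\ell(\zeta\tau)\,\dd\tau .
\end{equation}

\paragraph{Analyticity.}
Euler's integral for the confluent hypergeometric function gives
\begin{equation}
F_\ell(s)=N_\ell\,s^{\ell+1}\int_{-1}^1e^{ist}(1+t)^{\ell+i\kappa}(1-t)^{\ell-i\kappa}\,\dd t,\qquad
N_\ell=\frac{e^{\pi\kappa/2}}{2^{\ell+1}\ell!}\prod_{j>\ell}\left(1+\frac{\kappa^2}{j^2}\right)^{1/2}.
\end{equation}
With $j=\ell+2-L\in\{1,3\}$, integration over $s$ yields
\begin{equation}\label{eq:J}
J_{\ell L}=N_\ell\,j!\int_{-1}^1\frac{(1+t)^{\ell+i\kappa}(1-t)^{\ell-i\kappa}}{(\kappa/2-it)^{j+1}}\,\dd t .
\end{equation}
For $\kappa>0$ the pole lies below the real axis, so we move the contour to the upper unit semicircle. The result is holomorphic for $|\mathrm{Im}\,\kappa|<1/2$ and $\mathrm{Re}\,\kappa>-1/2$. On bounded subsets of this region, $|J_{\ell L}|\le C/\ell!$ and $|F_\ell(s)|\le C|s|^{\ell+1}e^{|s|}/\ell!$, with $C$ independent of $\ell$.

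Fix $y_1<\sqrt2$. On a small complex neighbourhood of $[0,y_1]$, $\kappa$ stays in one such subset for all $g$, and $|\zeta|\le C\sqrt\ell$. Each bracket in Eq.~\eqref{eq:series} is then holomorphic in $y$ and bounded by $C^\ell\ell^{\ell/2}/\ell!$. There are fewer than $\ell$ values of $g$ for each $\ell$. The sum therefore converges uniformly and is holomorphic.

\paragraph{Leading terms.}
We have $Y_{\ell L}=O(y^{\ell+1})$ and $\kappa=O(y^3)$. The only bracket that survives at $y=0$ has $g=L=2$ and $\ell=3$. Since $P_2$ contains $\frac38\sin^2\theta\,e^{2i\phi}$, its angular factor is
\begin{equation}
c_{232}^2=\frac{9}{64}\,\langle1,1|\sin^4\theta|1,1\rangle=\frac{9}{64}\cdot\frac{24}{35}=\frac{27}{280}.
\end{equation}
Expanding Eq.~\eqref{eq:J} on the semicircle gives
\begin{equation}
J_{32}=\frac1{16}\int\frac{(1-t^2)^3}{t^4}\left[1+\kappa\left(\frac\pi2+2i\,\mathrm{artanh}\,t-\frac{2i}{t}\right)\right]\dd t+O(\kappa^2).
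\end{equation}
The integral of $(1-t^2)^3/t^4$ is $32/3$. The terms odd in $t$ contribute $-i\pi$ times their residues at the origin, which are $-16i/3$ and $-6i$. Hence $J_{32}=\frac23(1-9\pi\kappa/16)+O(\kappa^2)$.

At $y=0$ the sum in Eq.~\eqref{eq:series} equals $\frac16\cdot\frac{27}{280}\cdot\frac49=\frac1{140}$. The brackets with $L=3$, and the interference of $L=2$ with $L=4$, contribute a multiple of $y^2$ plus $O(y^4)$. All remaining terms are $O(y^4)$. The $y^3$ term thus comes only from $J_{32}^2$, with $\kappa=y^3/2+O(y^9)$. Dividing by $\dot E_{\rm GW}=\frac{32}{5}q^2\alpha^{10}R^{-5}$ gives Eq.~\eqref{eq:cloud}.

\section{The closest rival}\label{app:closest}

From here on we take $\cL\psi\ge0$ and $\cL\varphi\le0$, so that $\cL\Delta\ge0$. The other case follows by reversing all signs. The arguments in this appendix are standard for Chebyshev systems~\cite{Karlin}, and we include them for completeness.

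By Rolle's theorem, $(D-\lambda)F$ vanishes between any two zeros of $F$. Counting multiplicities, a nonzero element of $V$ therefore has at most $K-1$ zeros, and a function with $\cL F>0$ has at most $K$. In particular, interpolation by $V$ at $K$ points has a unique solution.

\begin{lemma}\label{lem:interp}
If $\cL F\ge0$ and $v\in V$ agrees with $F$ at distinct points $u_1,\dots,u_K$, then $[F(u)-v(u)]\prod_i(u-u_i)\ge0$.
\end{lemma}

\noindent\emph{Proof.} Let $\omega$ solve $\cL\omega=1$ with $\omega(u_i)=0$. It has no other zeros, whatever the $\lambda_j$. Deforming all $\lambda_j$ to zero shows that it has the sign of $\prod_i(u-u_i)$. Given another point $u$, choose $c$ so that $F-v-c\,\omega$ vanishes there. This function has $K+1$ zeros, so $c$ equals $\cL F$ at some point, and $c\ge0$. \hfill$\square$

\medskip
Let $e=\psi-\Pi\psi$, and suppose first that $\cL\psi>0$. If $e$ had only $j<K$ sign changes, the kernel of $j+1$ factors of $\cL$ would contain a function with exactly the same sign changes. That function would not be orthogonal to $e$. Hence $e$ has exactly $K$ zeros $u_i$, and by Lemma~\ref{lem:interp} it has the sign of $\prod_i(u-u_i)$.

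Now let $\cL F\ge0$, and let $v\in V$ interpolate $F$ at these zeros. Then
\begin{equation}\label{eq:dual}
\int_Iw\,e\,F\,\dd f=\int_Iw\,e\,(F-v)\,\dd f\ge0 .
\end{equation}
The case $\cL\psi\ge0$ follows by adding to $\psi$ a vanishing positive multiple of $x^\lambda$, with $\lambda>\max_j\lambda_j$. Taking $F=-\varphi$ gives
\begin{equation}\label{eq:linear}
\int_Iw\,e\,\Delta\,\dd f\ge\sigma^2 .
\end{equation}
The Cauchy--Schwarz inequality yields $\int_Iw\Delta^2\,\dd f\ge\sigma^2$, with equality for $\varphi=\Pi\psi$.

The coefficient of $x^{\nu+5/2}$ in $\Pi\psi$ is a positive multiple of $\int_Iw\,\bar e\,x^{\nu+5/2}\,\dd f$, where $\bar e$ is the residual of $\psi$ with respect to $V_0$. If $\cL_0\psi\ge0$, this is non-negative by Eq.~\eqref{eq:dual} for the operator $\cL_0$. This proves Theorem~\ref{thm:main}(a).

\section{Excluding cycle slips}\label{app:unwrap}

Let $|\Delta|_\circ$ be the distance from $\Delta$ to $2\pi\mathbb Z$, and set $m^2=\int_Iw\,|\Delta|_\circ^2\,\dd f$.

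\begin{lemma}\label{lem:unwrap}
Let $I'$ be a closed interval in the interior of $I$. There are constants $m_0,C>0$, depending only on $I$, $I'$, $w$ and $\cL$, with the following property. If $\cL\Delta\ge0$ and $m<m_0$, then $|\Delta-2\pi k|\le Cm$ throughout $I'$ for a single integer $k$.
\end{lemma}

\noindent\emph{Proof.} By the same limiting argument as above, we may assume $\cL\Delta>0$.

\emph{Step 1: the phase is locked on an interval on each side of $I'$.} This step resembles the proof of van der Corput's lemma. The operator $\cL$ contains the factor $f^2\dd^2/\dd f^2$, so $\Delta''(f)$ has at most $K-2$ zeros and $\Delta'(f)$ has at most $K-1$. Any interval $J\subset I$ thus splits into at most $2K-2$ pieces on which both $\Delta$ and $|\Delta'|$ are monotone.

Call a frequency good if $|\Delta|_\circ\le\pi/2$, and bad otherwise. Traverse a piece in the direction of increasing $|\Delta'|$. Every good interval except the first follows a complete bad interval, across which $\Delta$ changes by $\pi$ at a lower rate. The good interval is therefore no longer than that bad one. If $\ell_J$ is the length of the longest good interval in $J$, it follows that
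\begin{equation}
|J|\le(2K-2)\,\ell_J+2\,|\text{bad set}|,\qquad |\text{bad set}|\le\frac{4m^2}{\pi^2\min w}.
\end{equation}
For small $m$, each of the two components $J$ of $I\setminus I'$ thus contains a good interval of length at least $|J|/4K$. By continuity, the multiple of $2\pi$ nearest to $\Delta$ is constant on it.

\emph{Step 2: choice of nodes.} Divide each of these two intervals into $2K+1$ equal parts. Every even-numbered part contains a point where $|\Delta|_\circ\le Cm$. In the variable $u$, we obtain points $l_1<\dots<l_K$ to the left of $I'$ and $r_1<\dots<r_K$ to its right, with separations bounded below independently of $\Delta$. Constants belong to $V$, so we may subtract a multiple of $2\pi$ and arrange that
\begin{equation}
\Delta(l_i)=O(m),\qquad \Delta(r_i)=2\pi k+O(m),\qquad k\in\mathbb Z .
\end{equation}
The possible node configurations lie in a compact set of distinct points. The Lagrange basis of $V$ for any $K$ of the nodes is therefore uniformly bounded.

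\emph{Step 3: the two intervals are on the same cycle.} Lemma~\ref{lem:interp} with the nodes $l_1,\dots,l_K$ gives
\begin{equation}\label{eq:lower}
\Delta(u)\ge-Cm\qquad\text{for }u\ge l_K .
\end{equation}
Hence $k\ge0$ for small $m$.

Next use the nodes $l_1,\dots,l_{K-1},r_1$. The interpolant is $2\pi k\Lambda+O(m)$, where $\Lambda\in V$ vanishes at these $l_i$ and $\Lambda(r_1)=1$. Lemma~\ref{lem:interp} at $r_2$ gives
\begin{equation}
2\pi k\,[\Lambda(r_2)-1]\le Cm .
\end{equation}
The function $D\Lambda$ is annihilated by the other $K-1$ factors of $\cL$, so it has at most $K-2$ zeros. Rolle's theorem places all of them between $l_1$ and $l_{K-1}$. Thus $\Lambda$ increases strictly beyond $l_{K-1}$, and by compactness $\Lambda(r_2)-1$ has a positive lower bound. For small $m$ this forces $k=0$.

The same interpolation now gives $\Delta\le Cm$ between $l_{K-1}$ and $r_1$. Together with Eq.~\eqref{eq:lower}, this proves the lemma. \hfill$\square$

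\section{Residual SNR and error probability}\label{app:noise}

Let $e'$ and $\sigma'$ be the residual of $\psi$ and its norm when the fit is restricted to $I'$, with the same $w$. The ratio $\sigma'/\sigma\le1$ is independent of $A$. By Eq.~\eqref{eq:sigma}, it tends to $1$ as $I'$ approaches $I$. The results of Appendix~\ref{app:closest} also hold on $I'$.

\paragraph{Proof of Theorem~\ref{thm:main}(b).}
The upper bound follows by taking $\varphi=\Pi\psi$ and $\beta=1$, since $|1-e^{i\Delta}|\le|\Delta|$.

For the lower bound, choose $I'$ so that $\sigma'\ge(1-\eta/2)\sigma$. For any $\beta\ge0$,
\begin{equation}
|1-\beta e^{i\Delta}|\ge\sin\left(\min\{|\Delta|_\circ,\pi/2\}\right)\ge|\Delta|_\circ/\pi .
\end{equation}
A rival with $\|h-h'\|<\rho\sigma_*$ therefore has $m<\pi\sigma_*$. Choose $\sigma_*$ so small that Lemma~\ref{lem:unwrap} applies and ensures $|\sin\Delta|\ge(1-\eta/2)|\Delta|$ on $I'$, after subtraction of $2\pi k$. Part (a) on $I'$ then gives
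\begin{equation}\label{eq:final}
\frac{\|h-h'\|^2}{\rho^2}\ge(1-\eta/2)^2\int_{I'}w\Delta^2\,\dd f\ge(1-\eta/2)^2\sigma'^2\ge(1-\eta)^2\sigma^2 .
\end{equation}

\paragraph{Arbitrary signals with rivals in $V$.}
Let $\psi_1\in C^K(I)\setminus V$ and $\varphi\in V$. The upper bound is unchanged. We have $|\varphi|_\circ\le|\Delta|_\circ+A\max|\psi_1|$. For $A\le A_0$, with $A_0$ and $\sigma_*$ small, we can thus apply Lemma~\ref{lem:unwrap} to $\varphi$. It makes $\Delta$ uniformly small on $I'$, up to a multiple of $2\pi$, and Eq.~\eqref{eq:final} follows from the definition of $\sigma'$.

For $A>A_0$, apply part (b) on a sub-band where $\cL\psi_1$ has a strict sign. This bounds $d/\rho$ below by a positive constant independent of $A$. We reduce $\sigma_*$ to that constant if necessary.

\paragraph{Proof of Theorem~\ref{thm:main}(c).}
By the Neyman--Pearson lemma, any test between two waveforms $h$ and $h'$ has a worst-case error of at least $\Phi(-\|h-h'\|/2)$. The rival $\Pi\psi$ gives the first inequality in Eq.~\eqref{eq:error}.

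For convex sets of signals, a linear test along the closest pair is known to be optimal~\cite{GJN}. Our rival waveforms do not form a convex set, so we add a filter that removes the distant ones. Let $\hat e=e'/\sigma'$ on $I'$ and $\hat e=0$ elsewhere. For data $X$, define
\begin{equation}
T_0=\langle X|h\rangle/\rho,\qquad T_1=\langle X|i\hat eh\rangle/\rho .
\end{equation}
Both are Gaussian with unit variance. Under a rival their means are
\begin{equation}
\bar T_0=\rho\beta\int_Iw\cos\Delta\,\dd f,\qquad \bar T_1=\rho\beta\int_{I'}w\,\hat e\sin\Delta\,\dd f .
\end{equation}
With $t=\rho^{1/6}$, we decide for $h$ if $T_0\ge\rho-t$ and $T_1\le\rho\sigma'/2$. If $h$ is the true signal, the error probability is at most $\Phi(-t)+\Phi(-\rho\sigma'/2)$.

A rival with $\bar T_0<\rho-2t$ is mistaken for $h$ with probability at most $\Phi(-t)$. For $\rho>2t$, any other rival has $\beta\ge1-2t/\rho$ and $\int_Iw(1-\cos\Delta)\,\dd f\le2t/\rho$, so that $m^2\le\pi^2t/\rho$. At large $\rho$, Lemma~\ref{lem:unwrap} and Eq.~\eqref{eq:linear} give
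\begin{equation}
\bar T_1\ge\beta\,(\rho\sigma'-C\rho m^3)\ge(1-2t/\rho)\,\rho\sigma'-C'\rho^{-1/4}.
\end{equation}
Such a rival is mistaken for $h$ with probability at most $\Phi[-(1-4t/\rho)\rho\sigma'/2+C'\rho^{-1/4}]$.

Finally, $\Phi(-\theta s+\delta)\to\Phi(-s)$ uniformly in $s\ge0$ as $\theta\to1$ and $\delta\to0$. Choosing first $I'$ and then $\rho_*$ gives the second inequality in Eq.~\eqref{eq:error}, uniformly in $A$. \hfill$\square$

\end{document}
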